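\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\Large\bf Holomorphic bundles on K3 and class VII surfaces\\ without moduli spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\sl Abstract --} Teleman and Toma determined which rank 2 bundles on a non-algebraic K3 surface, and which bundles on the known surfaces of class VII, carry a holomorphic structure. We give short proofs of both theorems. On a K3 surface, Donaldson's invariants are replaced by a single extension of line bundles, formed after a hyperkähler rotation to a surface without curves. In class VII, blow-ups and deformations are replaced by the inequality $\chi\le 0$, and the argument covers every surface with $b_1=1$.\par}

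\begin{center}
{\bf Fibrés holomorphes sur les surfaces K3 et de classe VII,\\ sans espaces de modules}
\end{center}

{\footnotesize\noindent{\sl Résumé --} Nous donnons des preuves courtes de deux théorèmes d'existence de Teleman et Toma. Pour les surfaces K3, il suffit d'une rotation hyperkählérienne et d'une extension de fibrés en droites. Pour la classe VII, on utilise l'inégalité $\chi\le0$, valable dès que $b_1=1$.\par}

\medskip
{\sl Version française abrégée} -- Soit $E$ un fibré complexe différentiable de rang $r$ sur une surface non algébrique $X$, tel que $c=c_1(E)\in\NS(X)$. Notons $\Delta$ son discriminant, et $m(r,c)$ le plus petit discriminant d'une somme de $r$ fibrés holomorphes en droites ayant $c$ pour première classe de Chern.

\smallskip
{\sc Théorème 1.} {\it Supposons que $X$ soit une surface K3 et que $r=2$. Si $a(X)=0$, $c\in2\NS(X)$ et $\Delta=4$, il n'existe pas de structure holomorphe sur $E$. Sinon, il en existe une exactement lorsque $\Delta\ge\min(6,m(2,c))$, et une filtrable exactement lorsque $\Delta\ge m(2,c)$.}

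\smallskip
Dans le cas essentiel $6\le\Delta<m(2,c)$, on choisit une classe primitive $\ell\equiv c\pmod 2$ de carré $-\Delta$. Une rotation hyperkählérienne fournit une surface sans courbes dont le groupe de Picard est engendré par un fibré $\cL$ de classe $\ell$. Toute extension non scindée de $\cO$ par $\cL$ y est stable. Sa connexion d'Hermite--Einstein, convenablement tordue, définit la structure cherchée sur $X$.

\smallskip
{\sc Théorème 2.} {\it Si $b_1(X)=1$, l'inégalité $\Delta\ge m(r,c)$ équivaut à l'existence d'une structure holomorphe sur $E$, et aussi à celle d'une structure filtrable.}

\smallskip
On montre que $\chi(\cE)\le0$ pour tout fibré holomorphe $\cE$. On conclut par la formule de Riemann--Roch et un théorème d'Elkies sur les réseaux unimodulaires.

\noindent\rule{5cm}{0.4pt}

\bigskip
1. {\sc Notation and background}. -- Surfaces are compact, connected and smooth. We write $a(X)$ for the algebraic dimension of $X$, and $\NS(X)$ for the image of $\Pic(X)$ in $H^2(X,\Z)$. General facts on surfaces are taken from \cite{BHPV}. A differentiable complex vector bundle $E$ on $X$ is determined by its rank $r$, its class $c_1(E)$ and its discriminant
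$$\Delta(E)=2r\,c_2(E)-(r-1)\,c_1(E)^2 .$$
Tensoring with a line bundle does not change $\Delta$. A direct sum of line bundles with classes $\mu_1,\dots,\mu_r$ adding up to $c$ has discriminant $-r\sum(c/r-\mu_i)^2$. If $X$ is non-algebraic, the intersection form on $\NS(X)$ is negative semi-definite, so for $c\in\NS(X)$ we can set
$$m(r,c)=\min\Big\{-r\sum_{i=1}^r\Big(\frac cr-\mu_i\Big)^2\ \Big|\ \mu_i\in\NS(X),\ \sum_{i=1}^r\mu_i=c\Big\}.$$
This is the least discriminant of a sum of $r$ holomorphic line bundles whose classes add up to $c$. In particular
$$m(2,c)=\min\{-\xi^2\mid \xi\in c+2\NS(X)\}.$$

A holomorphic bundle is {\it filtrable} when it contains a chain of coherent subsheaves of all intermediate ranks. Such bundles come from Serre's construction (\cite[Theorem 5.1.1]{HL}; the proof rests on Serre duality and applies to any compact surface, cf.\ \cite{BL}):

\smallskip
{\bf (S)} {\it Let $\cL_1,\cL_2$ be holomorphic line bundles and $Z$ a set of $n\ge0$ points. Assume that, for each $z\in Z$, no non-zero section of $K_X\otimes\cL_1^{\vee}\otimes\cL_2$ vanishes on $Z\setminus\{z\}$. Then there is an exact sequence
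\begin{equation}\label{serre}
0\to\cL_1\to\cF\to\cL_2\otimes\mathcal I_Z\to0
\end{equation}
with $\cF$ locally free, and $c_2(\cF)=c_1(\cL_1)\cdot c_1(\cL_2)+n$.}

\smallskip
B\u anic\u a and Le Potier \cite{BL} determined which bundles have filtrable structures. Teleman and Toma \cite{TT} settled the question for arbitrary holomorphic structures in rank 2 on K3 surfaces, using the non-vanishing of Donaldson's polynomials. They also settled it in all ranks on the known surfaces of class VII. Later existence results are due to Kurihara and Yoshioka \cite{KY}, whose paper we cite second-hand from \cite{PT}. Perego and Toma \cite{PT} study moduli spaces on non-projective K3 surfaces by deforming twisted sheaves along twistor lines to a projective surface.

Transporting a stable bundle between the complex structures of a hyperkähler metric is a known technique: see Verbitsky \cite{V} and, for the existence problem on tori, Toma \cite{To}. The work closest to Section 2 is that of Huybrechts and Schröer \cite[\S\S2--3]{HS} on the Brauer group, and our Steps 2 and 4 follow its pattern. They lift a class modulo $r$ to a class of positive square, rotate to a projective K3 surface of Picard number one, and quote the existence of stable bundles with large $c_2$ there. Our contribution is to choose a lift of {\it negative} square, equal to $-\Delta(E)$. A stable bundle with exactly the required discriminant can then be written down.

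\bigskip
2. {\sc K3 surfaces}. -- We use two general analytic theorems.

\smallskip
{\bf (Y)} (Siu \cite{S}, Yau \cite{Y}; see \cite[Chapter 7]{H}.) {\it The Kähler classes of a K3 surface $X$ form a non-empty open subset of $H^{1,1}(X,\R)$, and each is the class of a hyperkähler metric $g$. For such a metric, every non-zero real self-dual harmonic $2$-form $\omega$ is, up to a positive constant, the Kähler form of $g$ for some complex structure on the same oriented manifold. The resulting surface $X_\omega$ is a K3 surface.}

\smallskip
{\bf (UY)} (Donaldson, Uhlenbeck--Yau \cite{UY}.) {\it A slope-stable bundle on a compact Kähler surface has a Hermite--Einstein connection $A$. In particular, the trace-free part $F_A^0$ of its curvature is anti-self-dual.}

\smallskip
Recall also from \cite[\S2.1]{DK} that a 2-form on a Kähler surface has type $(1,1)$ exactly when its self-dual part is a multiple of the Kähler form, and that a connection with curvature of type $(1,1)$ defines a holomorphic structure.

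\medskip
{\sc Theorem 1} (\cite{TT}). {\it Let $X$ be a non-algebraic K3 surface and $E$ a differentiable complex vector bundle of rank $2$ on $X$. Write $c=c_1(E)$ and $\Delta=\Delta(E)$. In the exceptional case
$$a(X)=0,\qquad c\in2\NS(X),\qquad\Delta=4,$$
there is no holomorphic structure on $E$. In all other cases:

i) filtrable holomorphic structures exist on $E$ exactly when $c\in\NS(X)$ and $\Delta\ge m(2,c)$;

ii) holomorphic structures exist on $E$ exactly when $c\in\NS(X)$ and $\Delta\ge\min(6,m(2,c))$.}

\medskip\noindent
{\bf Proof:} We may assume that $c\in\NS(X)$. Put $m=m(2,c)$. The theorem follows from four assertions.

\smallskip\noindent
A. If $6\le\Delta<m$, then $E$ has a holomorphic structure.\\
B. If $\Delta<6$, then every holomorphic structure on $E$ is filtrable.\\
C. Statement i) holds outside the exceptional case.\\
D. In the exceptional case $E$ has no holomorphic structure.

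\smallskip\noindent
The difficulty lies in A. The arguments for B, C and D are the standard ones (cf.\ \cite{TT}, \cite{BL}), included for completeness.

\medskip
{\it Proof of A.} Let $\Gamma=H^2(X,\Z)$. Since $\NS(X)=\Gamma\cap H^{1,1}(X,\R)$, a class of type $(1,1)$ in $c+2\Gamma$ lies in $c+2\NS(X)$. Hence
\begin{equation}\label{gap}
\xi^2\le -m<-\Delta\quad\text{for every $\xi\in c+2\Gamma$ of type $(1,1)$.}
\end{equation}
In particular $c\notin2\Gamma$.

\smallskip
{\it Step 1. There is a primitive class $\ell\in c+2\Gamma$ with $\ell^2=-\Delta$.}

The lattice $\Gamma$ is even and unimodular. It is an orthogonal sum $\langle u,v\rangle\oplus\Gamma'$ with $u^2=v^2=0$ and $u\cdot v=1$. So it is generated by the isotropic vectors
$$u,\qquad v,\qquad x+u-\tfrac12x^2\,v\quad(x\in\Gamma'),$$
each of which has product 1 with $u$ or with $v$. As $c\notin2\Gamma$, one of these generators, say $f$, has odd product with $c$. Adding to $c$ an even multiple of $u$ or $v$, we get a class $c'$ with $c'\cdot f=1$. Now
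$$(c'+2kf)^2=(c')^2+4k,\qquad (c')^2\equiv c^2\equiv-\Delta\pmod 4 .$$
Thus $\ell=c'+2kf$ has square $-\Delta$ for a suitable $k\in\Z$. It is primitive because $\ell\cdot f=1$.

\smallskip
{\it Step 2. For a suitable hyperkähler metric $g$ on $X$, one of the surfaces $Y=X_\omega$ satisfies $\NS(Y)=\Z\ell$ and $\ell\cdot[\omega]<0$.}

By (\ref{gap}), $\ell$ is not of type $(1,1)$ on $X$. So for each $x\in\Gamma\setminus\Z\ell$, the plane $\R\ell+\R x$ meets $H^{1,1}(X,\R)$ in at most a line. Countably many hyperplanes cannot cover an open set, so there is a Kähler class $\kappa$ orthogonal to none of these lines. Let $g$ be the metric given by (Y) for $\kappa$.

For a real class $y$, let $y^+$ be the self-dual part of its $g$-harmonic representative. If $y^+=0$, then $y$ has type $(1,1)$ on $X$ and $y\cdot\kappa=0$. Therefore $y\mapsto y^+$ is injective on each of the above planes. In other words, $\ell^+$ and $x^+$ are linearly independent for every $x\in\Gamma\setminus\Z\ell$.

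Take $\omega=-\ell^+\neq0$. Then $\ell\cdot[\omega]=-\|\ell^+\|_{L^2}^2<0$, and
$$\NS(X_\omega)=\{x\in\Gamma\mid x^+\in\R\omega\}=\Z\ell .$$

{\it Step 3. There is a stable rank $2$ bundle $\cV$ on $Y$ with $c_1(\cV)=\ell$ and $c_2(\cV)=0$.}

An irreducible curve on a K3 surface has a non-zero class, of square at least $-2$ by adjunction. The non-zero elements of $\Z\ell$ have square at most $-6$. So $Y$ has no curves, and every non-zero morphism between line bundles on $Y$ is an isomorphism.

Let $\cL$ be the holomorphic line bundle of class $\ell$ on $Y$. Since $\Delta\ge6$, we have $\chi(\cL)=2-\Delta/2<0$. Hence $H^1(Y,\cL)\ne0$, and there is a non-split extension
$$0\to\cL\to\cV\to\cO_Y\to0 .$$
Let $\cM\subset\cV$ be a saturated subsheaf of rank one; it is a line bundle. The composite $\cM\to\cO_Y$ vanishes, since otherwise it would be an isomorphism and would split the extension. So $\cM=\cL$. As $\deg\cL<0$, we get $\deg\cM<\frac12\deg\cL=\frac12\deg\cV$. Thus $\cV$ is stable.

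\smallskip
{\it Step 4. Return to $X$.}

Let $N$ be the differentiable line bundle of class $(c-\ell)/2$. The differentiable bundle $\cV\otimes N$ has first Chern class $c$ and discriminant $-\ell^2=\Delta$, so it is isomorphic to $E$.

Let $A$ be the connection on $\cV$ given by (UY). The form $F_A^0$ is anti-self-dual for $g$, hence of type $(1,1)$ on $X$. Choose a closed $(1,1)$-form $\alpha$ on $X$ representing $-2\pi i\,c$. The closed form $\frac12(\alpha-\operatorname{tr}F_A)$ represents $-2\pi i\,c_1(N)$, so it is the curvature of a connection on $N$. The tensor product connection on $\cV\otimes N\cong E$ has curvature
$$F_A+\tfrac12(\alpha-\operatorname{tr}F_A)\,\mathrm{id}=F_A^0+\tfrac12\alpha\,\mathrm{id}.$$
This has type $(1,1)$ on $X$, which proves A.

\medskip
{\it Proof of B.} For a holomorphic structure $\cE$ on $E$, Serre duality and Riemann--Roch give
$$2h^0(\mathcal End\,\cE)\ge\chi(\mathcal End\,\cE)=8-\Delta>2 .$$
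So $\cE$ has a non-scalar endomorphism $\varphi$. Its characteristic polynomial has constant coefficients. If $\lambda$ is a root, the image of $\varphi-\lambda\,\mathrm{id}$ is a subsheaf of rank one.

\medskip
{\it Proof of C.} By saturating a rank one subsheaf, we put any filtrable structure in a sequence (\ref{serre}), with $Z$ finite but possibly non-reduced. The class $\xi=c_1(\cL_2)-c_1(\cL_1)$ lies in $c+2\NS(X)$, so $\Delta=-\xi^2+4\operatorname{length}(Z)\ge m$.

Conversely, let $\Delta\ge m$. Choose $\xi\in c+2\NS(X)$ with $-\xi^2=m$. Then $\Delta=m+4n$ for an integer $n\ge0$. It suffices to check the hypothesis of (S) for $n$ points and the line bundles $\cL_1,\cL_2$ of classes $(c-\xi)/2$, $(c+\xi)/2$.

If $\xi\ne0$, then $\cL_1^\vee\otimes\cL_2$ and its dual cannot both have non-zero sections, so the hypothesis holds for $\xi$ or for $-\xi$. If $\xi=0$, the sections in question are the constants, and it holds unless $n=1$. There remains the case $c\in2\NS(X)$, $\Delta=4$. Here $a(X)=1$, as the exceptional case is excluded, so $X$ is elliptic. The class $F$ of a fibre is non-zero with $F^2=0$, and we can choose $\xi=2F$ instead.

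\medskip
{\it Proof of D.} A holomorphic structure would give, after a twist, a bundle $\cE$ with $\det\cE\cong\cO_X$ and $c_2(\cE)=1$. Then $\cE\cong\cE^\vee$, so $2h^0(\cE)\ge\chi(\cE)=3$. Take linearly independent sections $s,t$. The function $s\wedge t$ is constant, and it is zero because $\cE$ is not trivial. So $t/s$ is a non-constant meromorphic function, contrary to $a(X)=0$. \qed

\medskip
{\sc Remark:} The proof of A in \cite{TT} uses the Kobayashi--Hitchin correspondence, of which (UY) is one direction. It also needs the Uhlenbeck compactification, the construction and invariance of Donaldson's polynomials, and their computation for K3 surfaces. Here (Y) and Steps 1--3 take the place of these three ingredients. A rotation to a projective surface needs (Y) and (UY) as well. To reach $\Delta=6$, it needs in addition the sharp existence theorem for stable sheaves on projective K3 surfaces (Mukai, Kuleshov, Yoshioka; see \cite[Chapter 10]{H}). In Step 3 the inequality $\chi(\cL)<0$ does that work.

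\bigskip
3. {\sc An Euler characteristic inequality}. -- Let $X$ be a surface with $b_1(X)=1$; it is non-algebraic. We use the following classical results of Kodaira \cite[Chapters IV and VI]{BHPV}. One has $h^1(\cO_X)=1$ and $b_2^+(X)=2h^2(\cO_X)$. If $a(X)=0$, then $X$ has only finitely many irreducible curves. If $a(X)=1$, then $X$ has an elliptic fibration whose fibres contain all the irreducible curves.

In the last case the base is $\mathbb P^1$, since $b_1(X)=1$, so the fibres are linearly equivalent. In both cases, therefore, the line bundles $\cO_X(D)$ defined by divisors form a {\it countable} subset of $\Pic(X)$. On the other hand, the group $\Pic^0(X)=H^1(X,\cO_X)/H^1(X,\Z)$ is {\it uncountable}. Twisting by a general element of this group is a familiar device, which we use in the following form.

\medskip
{\sc Proposition.} {\it Let $\cE$ be a holomorphic vector bundle on a surface $X$ with $b_1(X)=1$. There is $\cL\in\Pic^0(X)$ with $H^0(\cE\otimes\cL)=H^2(\cE\otimes\cL)=0$. Consequently $\chi(\cE)\le0$.}

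\medskip\noindent
{\bf Proof:} For a torsion-free coherent sheaf $\cF$, put
$$S(\cF)=\{\cM\in\Pic(X)\mid\Hom(\cM,\cF)\ne0\}.$$
We show by induction on the rank that $S(\cF)$ is countable. If it is not empty, $\cF$ has a saturated subsheaf $\cF_1$ of rank one, and
$$S(\cF)\subset S(\cF_1^{\vee\vee})\cup S(\cF/\cF_1).$$
As $\cF_1^{\vee\vee}$ is a line bundle, the first set on the right consists of bundles $\cF_1^{\vee\vee}(-D)$, so it is countable. The second is countable by induction.

Now choose $\cL\in\Pic^0(X)$ with $\cL^\vee\notin S(\cE)$ and $\cL\notin S(\cE^\vee\otimes K_X)$. Both cohomology groups vanish, the second by Serre duality. By Riemann--Roch, $\chi(\cE)=\chi(\cE\otimes\cL)=-h^1(\cE\otimes\cL)\le0$. \qed

\bigskip
4. {\sc Surfaces of class VII}. -- As in \cite{TT}, class VII means $b_1=1$. Teleman and Toma proved the next theorem when the minimal model of $X$ has $b_2=0$ or contains a cycle of rational curves. They deform the surface, together with the bundle, to a blown-up Hopf surface, and compare discriminants under blowing up. Their hypothesis would always hold by the global spherical shell conjecture, a proof of which is announced in \cite{O}. We need neither the hypothesis nor the conjecture.

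We use one result on lattices. A vector $w$ is called {\it characteristic} if $w\cdot x\equiv x^2\pmod2$ for all $x$ in the lattice.

\smallskip
{\bf (E)} (Elkies \cite{E}.) {\it A positive definite unimodular integral lattice of rank $b$, all of whose characteristic vectors have square at least $b$, has an orthonormal basis.}

\smallskip
The basis $(e_i)$ below is well known, and is usually obtained from Donaldson's diagonalization theorem (see \cite[\S3]{Te}). The use of (E) is borrowed from the Seiberg--Witten proof of that theorem; here the Proposition supplies the required inequality.

\medskip
{\sc Theorem 2.} {\it For a differentiable complex vector bundle $E$ of rank $r$ on any surface $X$ with $b_1(X)=1$, the following conditions are equivalent:

1. there is a holomorphic structure on $E$;

2. there is a filtrable holomorphic structure on $E$;

3. $c_1(E)\in\NS(X)$ and $\Delta(E)\ge m(r,c_1(E))$.}

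\medskip\noindent
{\bf Proof:} The case $r=1$ and the implication $2\Rightarrow1$ are clear. Let $r\ge2$ and $c=c_1(E)$.

By the Proposition, $h^2(\cO_X)=\chi(\cO_X)\le0$, so both numbers vanish. Hence $\NS(X)=H^2(X,\Z)$, and the unimodular lattice $\Gamma=H^2(X,\Z)/\text{torsion}$ is negative definite, of rank $b=b_2(X)$. Put $K=c_1(K_X)$. Noether's formula gives $K^2=-c_2(X)=-b$, and Riemann--Roch reads
\begin{equation}\label{rr}
\chi(\cF)=\tfrac12\,c_1(\cF)\cdot(c_1(\cF)-K)-c_2(\cF).
\end{equation}
The characteristic vectors of $\Gamma$ are the classes $w=K-2c_1(\cL)$ with $\cL\in\Pic(X)$. By (\ref{rr}) and the Proposition,
$$-w^2=b-8\chi(\cL)\ge b .$$
So (E) yields classes $e_1,\dots,e_b\in H^2(X,\Z)$ which form a basis of $\Gamma$ with $e_i\cdot e_j=-\delta_{ij}$. The coordinates of $K$ in this basis are odd and their squares add up to $b$. After changing signs, we have $K=\sum e_i$ in $\Gamma$.

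\smallskip
$1\Rightarrow3$. Let $\cE$ be a holomorphic structure on $E$. Tensoring with a holomorphic line bundle changes neither $\Delta(\cE)$ nor $m(r,c)$. We may therefore assume that $c=\tau+\sum k_ie_i$, with $\tau$ torsion and $0\le k_i<r$. Set
$$\mu_j=\sum_{i:\,k_i\ge j}e_i\quad(1\le j<r),\qquad\mu_r=\tau .$$
Then $\sum\mu_j=c$, and $\mu_j^2=\mu_j\cdot K$ for all $j$. Let $\cF$ be a direct sum of holomorphic line bundles with these classes. By (\ref{rr}), each summand has $\chi=0$. Since $c_1(\cF)=c_1(\cE)$, formula (\ref{rr}) and the Proposition give
$$c_2(\cE)-c_2(\cF)=\chi(\cF)-\chi(\cE)=-\chi(\cE)\ge0 .$$
Hence $\Delta(\cE)\ge\Delta(\cF)\ge m(r,c)$.

\smallskip
$3\Rightarrow2$ (a case of \cite{BL}). Choose holomorphic line bundles whose sum $\cL_1\oplus\dots\oplus\cL_r$ has first Chern class $c$ and discriminant $m(r,c)$. Then $\Delta(E)=m(r,c)+2rn$ for an integer $n\ge0$. By the Proposition, we can twist $\cL_2$ by an element of $\Pic^0(X)$ so that $H^0(K_X\otimes\cL_1^\vee\otimes\cL_2)=0$. Let $\cF$ be the bundle given by (S) for a set of $n$ points. The filtrable bundle $\cF\oplus\cL_3\oplus\dots\oplus\cL_r$ has the same rank and Chern classes as $E$, so it is differentiably isomorphic to $E$. \qed

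\end{document}
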